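\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{The polynomial threshold of the chromatic Erd\H{o}s--Gy\'arf\'as function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Gy\'arf\'as function $f(n,p,q)$ is the least number of colors in an edge-coloring of $K_n$ that gives every $K_p$ at least $q$ colors. Its chromatic version $f_\chi(n,p,q)$ makes the same demand of every subgraph of chromatic number at least $p$. Conlon, Fox, Lee and Sudakov proved that $f(n,p,p-1)=n^{o(1)}$ for every fixed $p$. They asked whether the same holds for $f_\chi$, and showed that it does for $p=4$. We answer their question affirmatively for all $p$. Thus $n^{o(1)}$ colors suffice to make the union of any $j$ color classes $(j+1)$-colorable, and $q=p$ is the exact threshold for polynomial growth of $f_\chi(n,p,q)$. We also remove the restriction that $p$ is fixed, and prove that $f_\chi(n,p,p-1)=p\,n^{o(1)}$ uniformly for $3\le p\le n$. For fixed $p$ the coloring is explicit. It uses polynomials over a finite field and a digraph of large girth in which every small set of vertices has a common out-neighbor. It also gives a short new proof of the theorem of Conlon, Fox, Lee and Sudakov, with a slightly better bound.
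\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question in generalized Ramsey theory is how much can be demanded of an edge-coloring of $K_n$ before the number of colors has to be a power of $n$. In this paper we settle this question when the demand concerns the chromatic number of a union of color classes. We first recall the definitions and the known results.

For graphs $G$ and $H$, let $r(G,H,q)$ be the least number of colors in an edge-coloring of $G$ under which each copy of $H$ has at least $q$ colors. The special case $f(n,p,q)=r(K_n,K_p,q)$ goes back to Erd\H{o}s and Shelah \cite{Erd75} and is called the Erd\H{o}s--Gy\'arf\'as function. Much of the work on these functions is about thresholds, that is, the values of $q$ at which the growth rate changes. Erd\H{o}s and Gy\'arf\'as \cite{ErGy} found the thresholds for linear and quadratic growth of $f(n,p,q)$. For complete bipartite graphs, such thresholds were studied by Axenovich, F\"uredi and Mubayi \cite{AxFM} and by Li, Broersma and Wang \cite{LiBW}. Further upper and lower bounds can be found in \cite{BEHK,BDLP,CaHe}, and a survey in \cite[Section~3.5.1]{CoFS}.

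If $H$ is bipartite, then $r(K_n,H,q)$ is polynomial in $n$ already for $q=2$, by the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KoST}. For cliques, the threshold for polynomial growth was much harder to find. Erd\H{o}s and Gy\'arf\'as \cite{ErGy} proved that
\begin{equation}\label{eq:EG}
f(n,p,p)\ge n^{1/(p-2)}-1,
\end{equation}
and asked whether $f(n,p,p-1)=n^{o(1)}$. Mubayi \cite{Mub} confirmed this for $p=4$, and Eichhorn and Mubayi \cite{EiMu} for $p=5$. Conlon, Fox, Lee and Sudakov \cite{CFLS2} solved the problem by showing that, for every fixed $p\ge4$,
\begin{equation}\label{eq:CFLS}
f(n,p,p-1)\le 2^{O\left((\log n)^{1-1/(p-2)}\log\log n\right)}.
\end{equation}
Throughout, $\log$ denotes the logarithm to base $2$.

The same authors \cite{CFLS1} introduced a more demanding version of the problem, which arose from their work on Shelah's grid Ramsey problem. Given an edge-coloring of $K_n$ and a set $J$ of colors, let $G_J$ be the spanning subgraph formed by the edges whose colors lie in $J$. The coloring is a \emph{chromatic-$(p,q)$-coloring} if $\chi(G_J)\le p-1$ whenever $|J|\le q-1$. Equivalently, every subgraph of chromatic number at least $p$, of whatever size, receives at least $q$ colors. For $2\le q\le\binom p2$, the \emph{chromatic Erd\H{o}s--Gy\'arf\'as function} $f_\chi(n,p,q)$ is the least number of colors in such a coloring. Clearly $f_\chi(n,p,q)\ge f(n,p,q)$.

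It was shown in \cite{CFLS1} that any two color classes of Mubayi's coloring form a $3$-colorable graph, so that $f_\chi(n,4,3)=n^{o(1)}$. In the concluding section of \cite{CFLS2}, Conlon, Fox, Lee and Sudakov asked whether this extends to any fixed number of color classes. In our notation, the question reads as follows.

\begin{problem}[\cite{CFLS2}]\label{prob:CFLS}
Is $f_\chi(n,p,p-1)=n^{o(1)}$ for every fixed $p\ge5$?
\end{problem}

As far as we know, no case of Problem~\ref{prob:CFLS} has been settled. The chromatic number of a union of graphs is at most the product of their chromatic numbers, so the result for two classes gives $\chi(G_J)\le 3^{\lceil |J|/2\rceil}$. This covers only values of $q$ that are logarithmic in $p$, whereas Problem~\ref{prob:CFLS} asks for the linear bound $\chi(G_J)\le |J|+1$. Table~\ref{tab:known} compares the earlier bounds with ours.

\begin{table}[htb]
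\begin{center}
\begin{tabular}{l|l|l}
\hline
Parameters & $f_\chi(n,p,q)$ & Source\\
\hline
$q\le\lceil\log p\rceil$ & $O(\log n)$ & bipartite color classes\\
$p=4$, $q=3$ & $\le 2^{O(\sqrt{\log n})}$ & \cite{CFLS1}\\
$q\ge p$ & $\ge n^{1/(p-2)}-1$ & \cite{ErGy}\\
\hline
$q\le p-1$, $p$ fixed & $n^{o(1)}$ & Theorem~\ref{th:fixed}\\
$q=p-1$, $3\le p\le n$ & $p\,n^{o(1)}$ & Theorem~\ref{th:uniform}\\
$q\le\frac1{40}p\log p$, $p$ large and fixed & $O(n^{27/\log p})$ & Theorem~\ref{th:above}\\
\hline
\end{tabular}
\caption{Earlier and new bounds on $f_\chi(n,p,q)$.}\label{tab:known}
\end{center}
\end{table}

Our first result solves Problem~\ref{prob:CFLS}. Like the other results of this section, it is proved later in the paper.

\begin{theorem}\label{th:fixed}
For every fixed integer $p\ge4$, we have
\[
f_\chi(n,p,p-1)\le 2^{O\left((\log n)^{1-\frac1{p-2}}(\log\log n)^{\frac1{p-2}}\right)}.
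\]
\end{theorem}

Since $f\le f_\chi$, Theorem~\ref{th:fixed} contains (\ref{eq:CFLS}), with a smaller power of $\log\log n$. Combining it with (\ref{eq:EG}), and with the first row of Table~\ref{tab:known} when $p=3$, we obtain the threshold for polynomial growth.

\begin{corollary}\label{co:threshold}
For fixed integers $p\ge3$ and $2\le q\le\binom p2$, we have $f_\chi(n,p,q)=n^{o(1)}$ if and only if $q\le p-1$.
\end{corollary}

Bounds of the form (\ref{eq:CFLS}) lose their force once $p$ is of order $\log\log n$. Our second result covers all values of $p$. At least $p-1$ colors are obviously needed, and we show that this is correct up to a factor $n^{o(1)}$ that does not depend on $p$.

\begin{theorem}\label{th:uniform}
There is an integer $n_0$ with the following property. For all integers $n\ge n_0$ and $1\le p\le n$, there is an edge-coloring of $K_n$ with at most $p\,n^{80/\log\log\log n}$ colors such that
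\[
\chi(G_J)\le |J|+1\qquad\text{for every set $J$ of at most $p$ colors.}
\]
In particular, for $n\ge n_0$ and $3\le p\le n$,
\[
p-1\le f(n,p,p-1)\le f_\chi(n,p,p-1)\le p\,n^{80/\log\log\log n}.
\]
\end{theorem}

This gives an upper bound on $r(G,H,q)$ that involves only the chromatic numbers of $G$ and $H$.

\begin{corollary}\label{co:general}
Let $G$ be a graph with $\chi(G)=n\ge n_0$, and let $q\ge2$. Then
\[
r(G,H,q)\le q\,n^{80/\log\log\log n}
\]
for every graph $H$ with $\chi(H)>q$. Moreover, one coloring of $G$ serves for all such $H$.
\end{corollary}

The condition $\chi(H)>q$ cannot be weakened to $\chi(H)\ge q$, either for cliques or for bipartite graphs $H$.

We next consider values of $q$ at and above the threshold. For $f(n,p,q)$, the standard upper bound in this range comes from the Lov\'asz Local Lemma \cite{ErGy}. That argument does not carry over to $f_\chi(n,p,q)$, where the forbidden subgraphs have unbounded size. One of the ingredients of Theorem~\ref{th:uniform} shows that the exponent still tends to zero as $p$ grows.

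\begin{theorem}\label{th:above}
For fixed integers $p\ge2^{64}$ and $2\le q\le\frac1{40}p\log p$, we have $f_\chi(n,p,q)=O\big(n^{27/\log p}\big)$.
\end{theorem}

To prove Theorem~\ref{th:fixed}, we choose a vertex cover $L_b$ of each color class $b$, and draw an arc from $b$ to $a$ whenever an edge of color $a$ lies inside $L_b$. If this digraph has no directed cycle of length at most $j$, then any $j$ color classes form a $(j+1)$-colorable graph. Let $g(n,j)$ be the least number of colors for which $K_n$ has a coloring and covers with this property. Our last result shows that, for such colorings, the exponent of $\log n$ in Theorem~\ref{th:fixed} has to be $1-O(1/p)$.

\begin{theorem}\label{th:limit}
For integers $n\ge3$ and $j\ge2$, we have $\log g(n,j)\ge\frac13(\log n)^{1-\frac1{\lfloor j/2\rfloor+1}}$.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:pre} fixes the notation, develops the method of cover digraphs, and applies it to prove Theorem~\ref{th:fixed}. Section~\ref{sec:large} gives two random colorings that control large sets of colors, and proves Theorem~\ref{th:above}. In Section~\ref{sec:uniform} we combine the three colorings to prove Theorem~\ref{th:uniform} and Corollary~\ref{co:general}. Theorem~\ref{th:limit} is proved in Section~\ref{sec:limit}, and Section~\ref{sec:concluding} contains some remarks and open problems.

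\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\ldots,n\}$. The \emph{palette} of an edge-coloring is the set of available colors, some of which may be unused. Digraphs are finite and nonempty, and may have loops and pairs of opposite arcs. We count these as directed cycles of length $1$ and $2$, respectively. We write $u\to v$ if there is an arc from $u$ to $v$. A digraph has \emph{girth greater than $j$} if it has no directed cycle of length at most $j$. It then has no closed directed walk of positive length at most $j$ either.

A digraph is \emph{$z$-dominated} if for every set $Z$ of at most $z$ vertices there is a vertex $v$ with $u\to v$ for all $u\in Z$. We call $v$ a \emph{common out-neighbor} of $Z$. The existence of $z$-dominated digraphs of arbitrarily large girth was proved by Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW}, using a theorem of Haight \cite{Hai} in additive number theory. We need a bound on the number of vertices, so we give a direct construction.

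\begin{lemma}\label{le:digraph}
For all integers $j,z\ge2$, there is a $z$-dominated digraph of girth greater than $j$ whose number $D$ of vertices satisfies $\log D\le 4jz^{j-1}\log z$.
\end{lemma}

\begin{proof}
Let $N=2z^j$. The vertices are all sequences $v=(S_0(v),S_1(v),\ldots,S_{j-1}(v))$ of nonempty subsets of $[N]$ with $|S_i(v)|\le z^i$ for every $i$. In particular, $|S_0(v)|=1$. We put $u\to v$ if and only if
\begin{itemize}
\item[(a)] $S_{i-1}(u)\subseteq S_i(v)$ for all $1\le i\le j-1$, and
\item[(b)] $S_0(v)\cap S_i(u)=\emptyset$ for all $0\le i\le j-1$.
\end{itemize}

Suppose that $v_0\to v_1\to\cdots\to v_{\ell-1}\to v_0$ with $1\le\ell\le j$. Applying (a) to the first $\ell-1$ arcs gives $S_0(v_0)\subseteq S_{\ell-1}(v_{\ell-1})$. This contradicts (b) for the last arc. Hence the girth is greater than $j$.

Now let $Z$ be a nonempty set of at most $z$ vertices. For $1\le i\le j-1$, let $S_i(v)=\bigcup_{u\in Z}S_{i-1}(u)$, which is nonempty and has at most $z^i$ elements. The sets $S_i(u)$ with $u\in Z$ and $0\le i\le j-1$ together contain at most $z(1+z+\cdots+z^{j-1})<N$ elements. Let $S_0(v)$ consist of one element of $[N]$ outside all of them. Then $v$ is a common out-neighbor of $Z$.

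Finally, $[N]$ has at most $N^s$ nonempty subsets of size at most $s$. So $D\le N^{1+z+\cdots+z^{j-1}}\le N^{2z^{j-1}}$, and the stated bound follows from $\log N\le 2j\log z$.
\end{proof}

In the remainder of this section we describe the method (Section~\ref{subsec:method}) and use it to prove Theorem~\ref{th:fixed} (Section~\ref{subsec:fixed}).

\subsection{Cover digraphs}\label{subsec:method}

\begin{definition}\label{def:cover}
{\normalfont A \emph{cover system} for an edge-coloring of $K_n$ assigns to each color $b$ a set $L_b\subseteq V(K_n)$ that contains at least one end of every edge of color $b$. Its \emph{cover digraph} has the palette as its vertex set, and has an arc $b\to a$ if and only if some edge of color $a$ has both ends in $L_b$.}
\end{definition}

Thus $g(n,j)$ is the least size of a palette for which $K_n$ has an edge-coloring and a cover system whose cover digraph has girth greater than $j$. The next lemma turns this girth condition into a bound on chromatic numbers.

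\begin{lemma}\label{le:peel}
Suppose that an edge-coloring of $K_n$ has a cover system whose cover digraph has girth greater than $j$. Then $\chi(G_J)\le|J|+1$ for every set $J$ of at most $j$ colors. In particular, $f_\chi(n,j+2,j+1)\le g(n,j)$.
\end{lemma}

\begin{proof}
The set $J$ induces an acyclic subdigraph of the cover digraph. So we can write $J=\{b_1,\ldots,b_h\}$ in such a way that $b_s\to b_t$ implies $s>t$. For a vertex $x$, let $\psi(x)$ be the least $s$ with $x\in L_{b_s}$, and let $\psi(x)=h+1$ if there is no such $s$.

Let $xy$ be an edge of color $b_t$, and suppose that $\psi(x)=\psi(y)=s$. One of $x$ and $y$ lies in $L_{b_t}$, so $s\le t$. Then both $x$ and $y$ lie in $L_{b_s}$, so $b_s\to b_t$ and $s>t$. This contradiction shows that $\psi$ is a proper coloring of $G_J$ with $h+1$ colors.
\end{proof}

It remains to construct a coloring whose cover digraph has large girth. Our covers will be the cells of $D$ partitions of $V(K_n)$, chosen so that any two vertices share a cell in at most $z$ of the partitions. We index the partitions by the vertices of the digraph of Lemma~\ref{le:digraph}. Each edge then takes its color from a partition that is a common out-neighbor of all the partitions that fail to separate its ends. The partitions come from evaluating polynomials, as in the cover-free families of Erd\H{o}s, Frankl and F\"uredi \cite{ErFF} and in Linial's color reduction \cite{Lin}.

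\begin{proposition}\label{prop:small}
Let $j,z\ge2$ be integers, and let $D$ be as in Lemma~\ref{le:digraph}. Then for every $n\ge2$,
\[
g(n,j)\le 2D^2n^{1/(z+1)}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the digraph of Lemma~\ref{le:digraph}. Let $Q$ be the least power of $2$ with $Q\ge\max\{D,n^{1/(z+1)}\}$, so that $Q\le2Dn^{1/(z+1)}$. We identify $V(\mathcal D)$ with a subset of the field $\mathbb F_Q$. Since $Q^{z+1}\ge n$, we may also identify the vertices of $K_n$ with distinct polynomials over $\mathbb F_Q$ of degree at most $z$. Fix a linear order on these polynomials.

For an edge $xy$ with $x<y$, let
\[
Z(xy)=\{u\in V(\mathcal D)\colon\, x(u)=y(u)\}.
\]
The polynomial $x-y$ is nonzero and has degree at most $z$, so $|Z(xy)|\le z$. Choose a common out-neighbor $v$ of $Z(xy)$ in $\mathcal D$, and give the edge $xy$ the color $(v,x(v))$. The palette is $V(\mathcal D)\times\mathbb F_Q$, which has size $DQ\le2D^2n^{1/(z+1)}$.

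The sets
\[
L_{(v,\alpha)}=\{x\in V(K_n)\colon\, x(v)=\alpha\}
\]
form a cover system, because the smaller end of an edge of color $(v,\alpha)$ lies in $L_{(v,\alpha)}$. Suppose that $(u,\beta)\to(v,\alpha)$ in the cover digraph. Then some edge $xy$ of color $(v,\alpha)$ satisfies $x(u)=y(u)=\beta$. Hence $u\in Z(xy)$, and so $u\to v$ in $\mathcal D$ by the choice of $v$. Therefore every directed cycle of the cover digraph projects to a closed directed walk of the same length in $\mathcal D$. It follows that the cover digraph has girth greater than $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fixed}}\label{subsec:fixed}

Let $j=p-2\ge2$. By Lemma~\ref{le:digraph}, Lemma~\ref{le:peel} and Proposition~\ref{prop:small}, for every integer $z\ge2$ we have
\[
\log f_\chi(n,p,p-1)\le\log g(n,j)\le 1+8jz^{j-1}\log z+\frac{\log n}{z+1}.
\]
For large $n$, take $z=\lceil(\log n/\log\log n)^{1/j}\rceil$. Then $z^{j-1}\log z$ and $(\log n)/(z+1)$ are both
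\[
O\left((\log n)^{1-1/j}(\log\log n)^{1/j}\right),
\]
where the implied constant depends only on $j$. This proves Theorem~\ref{th:fixed}. \qed

\section{Large sets of colors}\label{sec:large}

The number $D$ in Proposition~\ref{prop:small} is doubly exponential in $j$, so large sets $J$ need a different treatment. In this section we give two random colorings. In both, we divide the vertices of $G_J$ into heavy and light ones. There are few heavy vertices, so each can be given its own color. The light vertices can be colored economically because each of them is involved with only a few colors of $J$.

The first coloring deals with sets of intermediate size. To color its light vertices, we keep a random side of each of a family of complete bipartite graphs. This idea goes back to Hansel \cite{Han}.

\begin{proposition}\label{prop:medium}
Let $n\ge2$ and $z\ge8$ be integers, let $m=\lceil n^{1/z}\rceil$, and assume that $m\ge4\ln n$. Then $K_n$ has an edge-coloring with palette $[m^3]$ such that
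\[
\chi(G_J)\le\frac{35|J|}{\log|J|}\le |J|\qquad\text{whenever }\ 2^{8z}\le|J|\le\sqrt m.
\]
\end{proposition}

\begin{proof}
For each vertex $x$ and each $b\in[m^3]$, choose $\sigma_b(x)\in\{-1,0,1\}$ independently at random. The values $1$ and $-1$ each have probability $1/(2m)$. Say that $b$ \emph{splits} the pair $xy$ if $\sigma_b(x)\sigma_b(y)=-1$.

For a set $J$ of size $j$ with $2^{8z}\le j\le\sqrt m$, put $w=w(j)=\lfloor\frac12\log j\rfloor$, and note that $w\ge4z$. Call a vertex $x$ \emph{$J$-heavy} if $\sigma_b(x)\ne0$ for at least $w$ colors $b\in J$, and \emph{$J$-light} otherwise.

\begin{claim}\label{cl:medium}
With positive probability, every pair of vertices is split by some color, and every set $J$ of size $j$ with $2^{8z}\le j\le\sqrt m$ has fewer than $16j/w(j)$ heavy vertices.
\end{claim}

\begin{proof}
A given color splits a given pair with probability $1/(2m^2)$. So the probability that some pair is not split is at most $\binom n2e^{-m/2}<1/2$.

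Fix $j$, and let $t=\lceil16j/w\rceil$. For a fixed set $J$ of size $j$, the vertices are $J$-heavy independently, each with probability at most
\[
\binom jw m^{-w}\le\left(\frac jm\right)^w\le m^{-w/2}.
\]
We also have $n\le m^z\le m^{w/4}$. Hence the probability that some set of size $j$ has at least $t$ heavy vertices is at most
\[
m^{3j}\big(nm^{-w/2}\big)^t\le m^{3j-wt/4}\le m^{-j}.
\]
The sum of $m^{-j}$ over all $j\ge2$ is at most $1/2$. Since $t-1<16j/w$, the claim follows.
\end{proof}

Fix an outcome as in Claim~\ref{cl:medium}, and give each edge a color that splits it. Let $J$ have size $j$, where $2^{8z}\le j\le\sqrt m$. For $\varepsilon\in\{-1,1\}^J$, let
\[
I_\varepsilon=\{x\colon\,\sigma_b(x)\in\{0,\varepsilon_b\}\text{ for all }b\in J\}.
\]
No color of $J$ splits a pair in $I_\varepsilon$, so $I_\varepsilon$ is independent in $G_J$.

Whether $x\in I_\varepsilon$ depends only on the vector $(\sigma_b(x))_{b\in J}$. The $J$-light vertices give rise to at most $(2j+1)^w$ such vectors. If $\varepsilon$ is chosen uniformly at random, then a given $J$-light vertex lies in $I_\varepsilon$ with probability at least $2^{-w}$. Choose $T=\lceil2^ww\ln(2j+1)\rceil$ vectors $\varepsilon$ independently. The probability that the corresponding sets $I_\varepsilon$ miss some $J$-light vertex is at most $(2j+1)^w(1-2^{-w})^T<1$. So the $J$-light vertices can be covered by $T$ independent sets of $G_J$, and
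\[
\chi(G_J)\le\frac{16j}{w}+T.
\]
Since $\log j\ge64$, we have $w\ge\frac{31}{64}\log j$, and thus $16j/w\le34j/\log j$. Moreover, $T\le\sqrt j\,(\log j)^2\le j/\log j$. Therefore $\chi(G_J)\le35j/\log j\le j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:above}]
Let $z=\lfloor\frac18\log p\rfloor$ and $j=\lfloor\frac1{40}p\log p\rfloor$. Since $p\ge2^{64}$, we have $z\ge8$, $z\ge\frac19\log p$ and $j\ge p\ge2^{8z}$. For large $n$, the number $m=\lceil n^{1/z}\rceil$ satisfies $m\ge4\ln n$ and $\sqrt m\ge j$. Take the coloring of Proposition~\ref{prop:medium}. Every set of at most $q-1$ colors lies in a set $J$ of exactly $j$ colors, and
\[
\chi(G_J)\le\frac{35j}{\log j}\le\frac{35p}{40}\le p-1.
\]
Hence $f_\chi(n,p,q)\le m^3=O(n^{3/z})=O\big(n^{27/\log p}\big)$.
\end{proof}

In Proposition~\ref{prop:medium}, the size of $J$ is limited to a small power of the size of the palette. The second coloring handles sets that are almost as large as the palette, provided that they have at least polylogarithmic size.

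\begin{proposition}\label{prop:large}
Let $n\ge3$, $z\ge1$ and $1\le p\le n$ be integers. Let $m=\lceil n^{1/z}\rceil$ and $\ell=\lceil\log n\rceil$. Then $K_n$ has an edge-coloring with palette $[\ell]\times[pm]$ such that
\[
\chi(G_J)\le|J|\qquad\text{whenever }\ 2(\ell+1)^{9z}\le|J|\le p.
\]
\end{proposition}

\begin{proof}
Identify the vertices with distinct strings in $\{0,1\}^\ell$. For each vertex $x$ and each $i\in[\ell]$, choose $\tau_i(x)\in[pm]$ uniformly and independently at random. Given an edge, let $i$ be the first coordinate in which its ends differ, and name its ends $x$ and $y$ so that $x_i=0$ and $y_i=1$. Give this edge the color $(i,\tau_i(x))$.

For a set $J$ of colors and a vertex $x$, let
\[
A_J(x)=\{i\in[\ell]\colon\, x_i=0\text{ and }(i,\tau_i(x))\in J\}.
\]
If the edge $xy$ above belongs to $G_J$, then $i\in A_J(x)\setminus A_J(y)$. So $x\mapsto A_J(x)$ is a proper coloring of $G_J$, and it suffices to bound the number of values that it takes.

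Call $x$ \emph{$J$-heavy} if $|A_J(x)|\ge9z$. Fix $J$ with $1\le|J|=j\le p$. For a fixed vertex $x$, the events $i\in A_J(x)$, for $i\in[\ell]$, are independent, and their probabilities sum to at most $j/(pm)\le1/m$. By a union bound over the subsets of $[\ell]$ of size $9z$, the vertex $x$ is $J$-heavy with probability at most $m^{-9z}\le n^{-9}$. Different vertices are $J$-heavy independently. The palette has size $\ell pm\le n^3$. So the probability that some set of $j$ colors has at least $\lceil j/2\rceil$ heavy vertices is at most
\[
n^{3j}\big(n\cdot n^{-9}\big)^{\lceil j/2\rceil}\le n^{-j}.
\]
Since $\sum_{j\ge1}n^{-j}<1$, there is an outcome in which every set $J$ with $1\le|J|\le p$ has fewer than $|J|/2$ heavy vertices. On the remaining vertices, $A_J$ takes at most $(\ell+1)^{9z}$ values. Hence $\chi(G_J)\le|J|/2+(\ell+1)^{9z}$, which is at most $|J|$ in the stated range.
\end{proof}

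\section{Proofs of Theorem~\ref{th:uniform} and Corollary~\ref{co:general}}\label{sec:uniform}

We now choose $z$ so that the ranges covered by Propositions~\ref{prop:small}, \ref{prop:medium} and~\ref{prop:large} overlap.

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Let
\[
z=\left\lfloor\tfrac1{10}\log\log\log n\right\rfloor,\qquad m=\lceil n^{1/z}\rceil,\qquad \ell=\lceil\log n\rceil,\qquad j_0=2^{8z}.
\]
Let $D$ be given by Lemma~\ref{le:digraph} with the parameters $j_0$ and $z$. Since $j_0\le(\log\log n)^{4/5}$, we have $j_0\log z=o(\log\log n)$, and hence $\log D\le4j_0z^{j_0}=(\log n)^{o(1)}$. On the other hand, $\log m\ge(\log n)/z$. It follows that, for all sufficiently large $n$,
\begin{equation}\label{eq:parameters}
z\ge8,\qquad m\ge\max\{2D^2,\,4\ln n,\,\ell\},\qquad 2(\ell+1)^{9z}\le\sqrt m,\qquad m^7\le n^{80/\log\log\log n}.
\end{equation}
None of these conditions involves $p$. We choose $n_0$ so that they hold for all $n\ge n_0$.

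We take three edge-colorings of $K_n$.
\begin{itemize}
\item[(i)] By Proposition~\ref{prop:small} and Lemma~\ref{le:peel}, there is a coloring $c_1$ with at most $2D^2n^{1/(z+1)}\le m^2$ colors in which any $j\le j_0$ colors form a $(j+1)$-colorable graph.
\item[(ii)] By Proposition~\ref{prop:medium}, there is a coloring $c_2$ with a palette of size $m^3$ in which any $j$ colors form a $j$-colorable graph, provided that $j_0\le j\le\sqrt m$.
\item[(iii)] By Proposition~\ref{prop:large} and (\ref{eq:parameters}), there is a coloring $c_3$ with a palette of size $\ell pm\le pm^2$ in which any $j$ colors form a $j$-colorable graph, provided that $\sqrt m\le j\le p$.
\end{itemize}
Give each edge $e$ the color $(c_1(e),c_2(e),c_3(e))$. This uses at most $pm^7\le p\,n^{80/\log\log\log n}$ colors.

Let $J$ be a set of $j\le p$ of these colors. Then $j$ lies in at least one of the ranges in (i)--(iii). Let $c_i$ be the corresponding coloring. The edges of $G_J$ receive at most $j$ colors under $c_i$. If $i=1$, this gives $\chi(G_J)\le j+1$ at once. If $i\in\{2,3\}$, then the palette of $c_i$ has at least $j$ elements. So $G_J$ is contained in the union of exactly $j$ color classes of $c_i$, and $\chi(G_J)\le j$. This proves the first statement.

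For $3\le p\le n$, the coloring just constructed is a chromatic-$(p,p-1)$-coloring. The lower bound $f(n,p,p-1)\ge p-1$ holds because $K_n$ contains a copy of $K_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:general}]
We may assume that $q\le n$, since otherwise $G$ has no subgraph of chromatic number greater than $q$. Let $\varphi\colon V(G)\to V(K_n)$ be a proper vertex-coloring of $G$. Color the edges of $K_n$ as in Theorem~\ref{th:uniform} with $p=q$, and give each edge $xy$ of $G$ the color of $\varphi(x)\varphi(y)$. Suppose that a subgraph $H$ of $G$ uses only the colors in a set $J$ with $|J|\le q-1$. Then $\varphi$ is a homomorphism from $H$ to the subgraph $G_J$ of $K_n$, so $\chi(H)\le|J|+1\le q$. Hence every subgraph of $G$ of chromatic number greater than $q$ receives at least $q$ colors.
\end{proof}

\section{Proof of Theorem~\ref{th:limit}}\label{sec:limit}

In Proposition~\ref{prop:small} we built a cover system from a dominated digraph. We first show that, conversely, every cover digraph with few vertices contains a dominated digraph.

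\begin{lemma}\label{le:converse}
Let $k\ge2$, $z\ge1$ and $n>k^{z+1}$. For every edge-coloring of $K_n$ with a palette of size $k$ and every cover system, the cover digraph has a $z$-dominated induced subdigraph.
\end{lemma}

\begin{proof}
For a set $Z$ of at most $z$ colors, let $U_Z=\bigcap_{b\in Z}L_b$, where $U_\emptyset=V(K_n)$. Call a vertex $x\in U_Z$ \emph{exceptional for $Z$} if there is no color $a$ such that $x\in L_a$ and some edge of color $a$ lies inside $U_Z$.

At most one vertex is exceptional for $Z$. Indeed, if $x$ and $y$ are distinct vertices of $U_Z$ and the edge $xy$ has color $a$, then one of them lies in $L_a$. There are at most $k^z+1\le k^{z+1}<n$ choices of $Z$. So some vertex $x$ is exceptional for no $Z$.

Let $B=\{b\colon\, x\in L_b\}$. For every $Z\subseteq B$ with $|Z|\le z$, we have $x\in U_Z$. Hence there is a color $a\in B$ such that some edge of color $a$ lies inside $U_Z$. Then $b\to a$ for all $b\in Z$. Taking $Z=\emptyset$ shows that $B$ is nonempty. So $B$ induces a $z$-dominated digraph.
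\end{proof}

Next we bound the order of a dominated digraph of large girth from below. The halving argument at the end of the proof is the one that Erd\H{o}s \cite{Erd63} used for tournaments.

\begin{lemma}\label{le:order}
Let $r,z\ge1$. Every $z$-dominated digraph of girth greater than $2r$ has at least $2^{z^r}$ vertices.
\end{lemma}

\begin{proof}
We first show, by induction on $i\ge1$, that for every set $Z$ of at most $z^i$ vertices there is a vertex that can be reached from each vertex of $Z$ by a directed walk of length exactly $i$. For $i=1$ this is the hypothesis. For $i>1$, divide $Z$ into at most $z$ parts of size at most $z^{i-1}$. Apply the induction hypothesis to each part, and take a common out-neighbor of the resulting vertices.

Write $u\Rightarrow v$ if there is a directed walk of length exactly $r$ from $u$ to $v$. We have shown that the digraph defined by $\Rightarrow$ is $z^r$-dominated. It has no loops and no pairs of opposite arcs, since the original digraph has girth greater than $2r$. So every nonempty set $U$ of vertices contains a vertex $u$ with $|\{v\in U\colon\, u\Rightarrow v\}|<|U|/2$.

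Let $U_0$ be the whole vertex set. For $1\le i\le z^r$, choose such a vertex $u_i$ in $U_{i-1}$, and let $U_i=\{v\in U_{i-1}\colon\, u_i\Rightarrow v\}$. Then $U_i$ is the set of all $v$ with $u_s\Rightarrow v$ for every $s\in[i]$, so it is nonempty. Since $|U_i|<|U_{i-1}|/2$ for every $i$, we get $|U_0|\ge2^{z^r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $k=g(n,j)$ and $r=\lfloor j/2\rfloor$. By Lemma~\ref{le:peel}, every color class of the corresponding coloring is bipartite, so $k\ge2$. If $k^3\ge n$, then $\log k\ge\frac13\log n$ and we are done.

Otherwise, let $z$ be the largest integer with $k^{z+1}<n$. Then $z\ge2$, and $2z\ge z+2\ge\log n/\log k$. By Lemma~\ref{le:converse}, there is a $z$-dominated digraph of girth greater than $j\ge2r$ with at most $k$ vertices. By Lemma~\ref{le:order},
\[
\log k\ge z^r\ge\left(\frac{\log n}{2\log k}\right)^r.
\]
Therefore $\log k\ge\left(\frac12\log n\right)^{r/(r+1)}\ge\frac13(\log n)^{1-1/(r+1)}$.
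\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that $f_\chi(n,p,q)$ and $f(n,p,q)$ have the same threshold $q=p$ for polynomial growth, and that both functions equal $p\,n^{o(1)}$ when $q=p-1$. The proof for fixed $p$ rests on the fact that any $j$ colors can be put in a good order, as in Lemma~\ref{le:peel}. This order has to depend on the chosen colors. If one order worked for the whole palette, then the proof of Lemma~\ref{le:peel} would apply to $K_n$ itself, and at least $n-1$ colors would be needed. A dominated digraph of large girth supplies orders for all small sets of colors without supplying a global one.

Two questions about growth rates remain open. First, Theorem~\ref{th:limit} applies only to colorings that have a cover digraph of large girth. It gives no lower bound on $f_\chi(n,p,p-1)$ or $f(n,p,p-1)$, and we do not know whether these functions behave in the same way.

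\begin{problem}\label{prob:lower}
Is it true that for every $\varepsilon>0$ there is an integer $p$ such that $\log f_\chi(n,p,p-1)\ge(\log n)^{1-\varepsilon}$ for all large $n$? Does the same hold for $f(n,p,p-1)$?
\end{problem}

Second, at the threshold itself, we have $f(n,p,p)=n^{\Theta(1/p)}$ by the bounds of \cite{ErGy}. For the chromatic function and large fixed $p$, inequality (\ref{eq:EG}) and Theorem~\ref{th:above} place the exponent between $1/(p-2)$ and $27/\log p$.

\begin{problem}\label{prob:diagonal}
Determine the order of magnitude, as $p\to\infty$, of $\limsup_{n\to\infty}\log f_\chi(n,p,p)/\log n$.
\end{problem}

\end{document}
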